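\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\ZN}{\Z/N\Z}

\begin{document}

\title{On progressions in $A+B+C$ without Bohr sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Henriot's theorem on long arithmetic progressions in a sum of three sparse subsets of $\ZN$, including his lower bound on the number of representations. The proof reaches the stronger length bound of Schoen and Sisask. It uses one moment estimate, the pigeonhole principle and Parseval's identity, and needs no density increment, Bohr sets or Chang's lemma. The new step is to find the common difference by pigeonholing along logarithmically many random multiples.
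\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $A,B,C$ be nonempty subsets of $\ZN$ with densities $\alpha,\beta,\gamma$, and put
\[
L=\log\frac{2}{\alpha\beta\gamma}.
\]
For fixed densities, Bourgain \cite{bourgain} found a progression of length $e^{c(\log N)^{1/3}}$ in $A+B$, and Green \cite{green} raised the exponent to $1/2$. With three summands one can do much better: Freiman, Halberstam and Ruzsa \cite{FHR} obtained length $N^{c\alpha^3}$ in $A+A+A$. Their result, and its refinements by Green \cite{green} and Sanders \cite{sandersAPs}, say nothing once $\alpha$ falls below about $(\log N)^{-1/2}$. Croot, \L aba and Sisask \cite{CLS} reached $(\log N)^{-1+o(1)}$, already for two summands. The main result of Henriot \cite[Theorem~6]{henriot} goes down to $(\log N)^{-2+o(1)}$, and lets the other two sets be far sparser.

\begin{theorem}[Henriot]
\label{thm:henriot}
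There is an absolute constant $c>0$ with the following property. If $\eps\in(0,1)$ and $\alpha L^{-14}\geq(c\eps\log N)^{-2}$, then there is an arithmetic progression of length at least
\[
\exp\big(c\,\alpha^{1/4}(\eps\log N)^{1/2}L^{-7/2}\big)
\]
all of whose terms have at least $N^{2-\eps}$ representations in $A+B+C$.
\end{theorem}

Henriot's proof is a density-increment argument on regular Bohr sets. Each step combines a Katz--Koester transform, the Croot--Sisask lemma \cite{CS} and a local form of Chang's lemma \cite{chang}.

The simplest earlier approach that we know is due to Schoen and Sisask \cite{SS}, who obtained length $\alpha\exp\big((c\log N/L^3)^{1/2}\big)$ in $A+A+A$. They observed that $A+B+C$ contains a translate of $A+D-D$ for a fairly dense set $D$, and that such a set can be handled by one application of the almost-periodicity theorem \cite[Theorem~7.4]{CLS}. Most of the work lies in that theorem. One builds a dense set of almost-periods, passes to its large spectrum, and bounds the dimension of the spectrum by Chang's lemma. This yields a Bohr set, from which a progression is extracted by simultaneous approximation.

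The later work of Kelley and Meka \cite{KM} and of Bloom and Sisask \cite{BS} gives length $e^{-O(L^2)}N^{c/L^7}$ in $A+A+A$, using these tools together with several others. The recent almost-periodicity bounds of Fei \cite{fei} and of Hosseini, Kelley and Lovett \cite{HKL} also pass through Chang's lemma.

We go directly from random sampling to the progression, and prove the following statement from first principles.

\begin{theorem}
\label{thm:main}
There is an absolute constant $c>0$ with the following property. If $L^5\leq c\log N$, then there is an arithmetic progression of length at least
\[
\exp\big((c\log N)^{1/2}L^{-3/2}\big)
\]
all of whose terms have at least $\frac18\alpha\beta^2\gamma^2N^2$ representations in $A+B+C$.
\end{theorem}

This implies Theorem~\ref{thm:henriot} in full, for prime and composite $N$ alike. The length is that of Schoen and Sisask, and our contribution is the proof. With Bernstein's inequality as one extra input, the same method gives a second estimate.

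\begin{theorem}
\label{thm:dense}
There is an absolute constant $c>0$ with the following property. If $L^5\leq c\alpha\log N$, then there is an arithmetic progression of length at least $N^{c\alpha/L^4}$ all of whose terms have at least $\frac12\alpha\beta\gamma N^2$ representations in $A+B+C$.
\end{theorem}

This contains Henriot's other two results in $\ZN$ \cite[Theorems~4 and~5]{henriot}, where the lengths are $N^{c\alpha^2/L^4}$ and $N^{c\alpha/L^5}$, the latter with fewer representations.

The idea is as follows. We want $0,d,\dots,(K-1)d$ to be almost-periods of a convolution $f$. The pigeonhole principle can arrange this for a few multiples $j_1d,\dots,j_md$, but not for $K$ of them. We fix the multipliers $j_i$ in advance, at random, with $m$ of order $L+\log K$. The random walk with steps $j_id$ then becomes nearly invariant under the whole progression after $O(L)$ steps, however large $K$ is. So few steps hardly change $f$, and therefore $f$ is nearly invariant too.

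The individual ingredients have clear sources. Sampling a convolution and translating the samples is the method of Croot and Sisask \cite{CS}. Pigeonholing several multiples of $d$ at once comes from Croot, Ruzsa and Schoen \cite{CRS}. These two ideas were already combined in \cite{CS}, with powers of $2$ as multipliers, to find progressions of length $e^{c(\log N)^{1/4}}$ in $A+B$. Damping Fourier coefficients by a high convolution power is due to Sanders \cite{sandersBR}. The reduction to $A+D-D$ is taken from \cite[Section~3]{SS}, and the final $L^p$ argument from \cite{bourgain,CLS}. What we have not found elsewhere is the use of random multipliers in place of Chang's lemma and Bohr sets.

Sections~\ref{sec:notation} and~\ref{sec:sampling} contain the notation and two lemmas on sampling. The key proposition is in Section~\ref{sec:multipliers}, and the three theorems are deduced in Section~\ref{sec:proofs}. Section~\ref{sec:conclusion} comments on the scope of the method.

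\section{Notation}
\label{sec:notation}

\textit{General setting.}
We write $G=\ZN$, where $N\geq2$. The length of a progression is its number of distinct elements. The number of triples in $A\times B\times C$ with sum $x$ is denoted by $\rho(x)$. Constants implied by $\ll$ are absolute, and we often use that $L\geq\log2$.

\textit{Functions.}
Averages $\E$ and norms $\|\cdot\|_p$, on $G$ or on the unit circle, refer to the uniform probability measure. Put $\tau_tg(x)=g(x+t)$. For a nonempty set $D\subset G$ and a tuple $y\in G^k$, let
\[
g_D=\E_{b\in D}\,\tau_bg
\quad\text{and}\quad
g_y=\frac1k\sum_{i=1}^k\tau_{y_i}g .
\]
With the convention $y+t=(y_1+t,\dots,y_k+t)$, we have $g_{y+t}=\tau_tg_y$.

\textit{Fourier analysis.}
For a character $\chi$ of $G$, let $\wh g(\chi)=\E_{x\in G}\,g(x)\overline{\chi(x)}$, so that $g=\sum_\chi\wh g(\chi)\chi$. If $0\leq g\leq1$ and $D$ has density $\delta$, then Cauchy--Schwarz and Parseval give
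\begin{equation}
\label{eq:l1}
\sum_\chi|\wh{g_D}(\chi)|
=\delta^{-1}\sum_\chi|\wh g(\chi)|\,|\wh{1_D}(\chi)|
\leq\delta^{-1/2}.
\end{equation}

\section{Preliminaries on random sampling}
\label{sec:sampling}

The first lemma is a standard form of Maurey's sampling argument; compare \cite[Section~3]{CLS}. We use it once on the circle and once on $G$.

\begin{lemma}[Sampling]
\label{lem:sampling}
Let $k,r\geq1$ be integers, and let $(\phi_b)_{b\in D}$ be a nonempty finite family of complex measurable functions on a probability space, with $|\phi_b|\leq1$. Then at least half of the tuples $y\in D^k$ satisfy
\[
\Big\|\frac1k\sum_{i=1}^k\phi_{y_i}-\E_{b\in D}\,\phi_b\Big\|_{2r}\leq5\sqrt{r/k}.
\]
\end{lemma}

\begin{proof}
The norm is at most $2$, so we may assume that $k\geq r$. Fix a point $x$ and choose $y$ uniformly. The variables $Z_i=\phi_{y_i}(x)-\E_b\,\phi_b(x)$ are independent, have mean zero and satisfy $|Z_i|\leq2$. In the expansion of $\E|\sum_iZ_i|^{2r}$, a term vanishes if some index occurs exactly once. Each remaining term involves at most $r$ distinct indices, so there are at most $\binom kr r^{2r}\leq(ekr)^r$ such terms. Hence
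\[
\E\Big|\frac1k\sum_iZ_i\Big|^{2r}\leq(4er/k)^r\leq\tfrac12(25r/k)^r.
\]
Integrate over $x$ and apply Markov's inequality.
\end{proof}

It is well known that $O(\log M)$ random residues modulo $M$ have small nontrivial Fourier coefficients; see \cite{AR}, and \cite{AIKPS} for explicit constructions of nearly this size. We need the corresponding fact on the circle.

\begin{lemma}[Random multipliers]
\label{lem:multipliers}
Let $r\geq1$ be an integer and let $m=1600r$. There are integers $j_1,\dots,j_m\geq0$ such that $Q(z)=\frac1m\sum_{i=1}^mz^{j_i}$ satisfies
\[
|Q(z)|\leq\tfrac12
\quad\text{whenever}\quad
|z|=1\ \text{ and }\ |z-1|\geq2^{3-r}.
\]
\end{lemma}

\begin{proof}
Let $U(z)=2^{-r}\sum_{0\leq j<2^r}z^j$. Lemma~\ref{lem:sampling}, applied to these $2^r$ monomials, gives $j_1,\dots,j_m$ such that $R=Q-U$ has $\|R\|_{2r}\leq\frac18$. The polynomial $R^r$ has at most $r2^r\leq4^r$ nonzero coefficients. By Cauchy--Schwarz and Parseval,
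\[
\|R\|_\infty^r\leq2^r\|R^r\|_2=\big(2\|R\|_{2r}\big)^r,
\]
so $\|R\|_\infty\leq\frac14$. Finally, $|U(z)|\leq2^{1-r}/|z-1|\leq\frac14$ in the stated range.
\end{proof}

\section{The random multiplier approach}
\label{sec:multipliers}

We now show that if a convolution is well approximated by short samples, then it has a long progression of almost-periods.

\begin{proposition}[A progression of almost-periods]
\label{prop:key}
Let $k,\ell\geq1$ and $K\geq2$ be integers, and let $1\leq p\leq\infty$ and $\eta>0$. Let $f=g_D$, where $g:G\to[0,1]$ and $D\subset G$ has density $\delta>0$. Suppose that $\|g_y-f\|_p\leq\eta$ for at least half of the tuples $y\in D^k$, and that
\begin{equation}
\label{eq:size}
\log N\geq C_0\,k\,(\ell+\log K)\log(2/\delta),
\end{equation}
where $C_0$ is a sufficiently large absolute constant. Then there is an arithmetic progression $P\subset G$ of length $K$ such that
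\[
\|\tau_tf-f\|_p\leq4\ell\eta+2^{1-\ell}\delta^{-1/2}
\qquad(t\in P).
\]
\end{proposition}

\begin{proof}
\textit{Choosing the multipliers.}
Apply Lemma~\ref{lem:multipliers} with the least $r$ such that $2^r\geq2^{\ell+2}K$. Then $m\ll\ell+\log K$, and
\begin{equation}
\label{eq:Q}
|z^n-1|\,|Q(z)|^\ell\leq2^{1-\ell}
\qquad(|z|=1,\ 0\leq n<K).
\end{equation}
Indeed, either $|Q(z)|\leq\frac12$, or $|z^n-1|\leq K|z-1|\leq2^{3-r}K\leq2^{1-\ell}$.

\textit{Choosing the common difference.}
The set $Y$ of tuples $y\in D^k$ with $\|g_y-f\|_p\leq\eta$ has density at least $(\delta/2)^k$ in $G^k$. For each integer $0\leq s\leq N/K$, consider
\[
(Y+j_1s)\times\dots\times(Y+j_ms)\subset G^{km}.
\]
Each of these sets has density at least $(\delta/2)^{km}$. There are more than $N/K$ values of $s$, and $N/K\geq(2/\delta)^{km}$ by \eqref{eq:size}. Hence the sets belonging to some $s<s'$ intersect. Put $d=s'-s$. Since $1\leq d\leq N/K$, the progression $P=\{0,d,\dots,(K-1)d\}$ has $K$ distinct elements in $G$.

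For each $i$, the intersection provides a tuple $y\in Y$ with $y+j_id\in Y$. Therefore
\begin{equation}
\label{eq:steps}
\|\tau_{j_id}f-f\|_p
\leq\|\tau_{j_id}(f-g_y)\|_p+\|g_{y+j_id}-f\|_p\leq2\eta .
\end{equation}

\textit{Passing to the whole progression.}
The operator $T=\frac1m\sum_i\tau_{j_id}$ is a contraction on $L^p$, and $\|Tf-f\|_p\leq2\eta$ by \eqref{eq:steps}. Telescoping gives $\|T^\ell f-f\|_p\leq2\ell\eta$. Also $T\chi=Q(\chi(d))\chi$ for every character $\chi$. For $0\leq n<K$, the bounds \eqref{eq:Q} and \eqref{eq:l1} thus give
\[
\|\tau_{nd}T^\ell f-T^\ell f\|_\infty
\leq\sum_\chi|\wh f(\chi)|\,|\chi(d)^n-1|\,|Q(\chi(d))|^\ell
\leq2^{1-\ell}\delta^{-1/2}.
\]
The proposition follows, because
\[
\|\tau_{nd}f-f\|_p\leq2\|T^\ell f-f\|_p+\|\tau_{nd}T^\ell f-T^\ell f\|_\infty.
\qedhere
\]
\end{proof}

\section{Proof of Theorems~\ref{thm:henriot}, \ref{thm:main} and~\ref{thm:dense}}
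\label{sec:proofs}

We begin with the reduction of Schoen and Sisask, applied to popular sums so that it also counts representations.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textit{Choosing the convolution.}
By averaging, there is $w\in G$ such that $D=B\cap(w-C)$ has density $\delta\geq\beta\gamma$. Let $S$ be the set of elements with at least $\frac12\alpha|D|$ representations $a+b$, where $(a,b)\in A\times D$. Put $g=1_S$ and $f=g_D$. At most $N\cdot\frac12\alpha|D|=\frac12|A||D|$ pairs have their sum outside $S$, so
\begin{equation}
\label{eq:large}
\E_{a\in A}\,f(a)\geq\tfrac12 .
\end{equation}
For any $x\in G$, there are $f(x)|D|$ elements $b'\in D$ with $x+b'\in S$. Each gives at least $\frac12\alpha|D|$ representations $x+w=a+b+(w-b')$, where $a\in A$, $b\in B$ and $w-b'\in C$. Hence
\begin{equation}
\label{eq:count}
\rho(x+w)\geq\tfrac12\alpha\beta^2\gamma^2N^2f(x).
\end{equation}

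\textit{Finding almost-periods.}
Let $\lambda=(c\log N)^{1/2}L^{-3/2}$ and $K=\lceil e^\lambda\rceil$. The hypothesis says that $\lambda\geq L$. Take the least integers $\ell$ and $r$ with
\[
2^\ell\geq32\delta^{-1/2}\quad\text{and}\quad4^r\geq K/\alpha,
\]
and put $p=2r$ and $k=(320\ell)^2r$. By Lemma~\ref{lem:sampling}, at least half of the tuples $y\in D^k$ satisfy $\|g_y-f\|_p\leq1/(64\ell)$. Since $\ell\ll L$ and $r\ll\lambda$, we have
\[
k(\ell+\log K)\log(2/\delta)\ll L^3\lambda^2=c\log N,
\]
so \eqref{eq:size} holds when $c$ is small enough. Proposition~\ref{prop:key} gives a progression $P$ of length $K$ with $\|\tau_tf-f\|_p\leq\frac1{16}+\frac1{16}=\frac18$ for all $t\in P$.

\textit{Translating the progression.}
By H\"older's inequality,
\[
\E_{a\in A}\max_{t\in P}|f(a+t)-f(a)|
\leq\Big(\frac1\alpha\sum_{t\in P}\|\tau_tf-f\|_p^p\Big)^{1/p}
\leq\frac18\Big(\frac K\alpha\Big)^{1/p}\leq\frac14 .
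\]
Comparing with \eqref{eq:large}, we find $a\in A$ such that $f\geq\frac14$ on $a+P$. By \eqref{eq:count}, we then have $\rho\geq\frac18\alpha\beta^2\gamma^2N^2$ on $w+a+P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:henriot}]
The hypothesis implies that $L^7\leq c\eps\log N$. Since $L\geq\log2$, taking $c$ small enough ensures that Theorem~\ref{thm:main} applies and that $3L\leq\eps\log N$. Every term of the resulting progression has at least
\[
\tfrac18\alpha\beta^2\gamma^2N^2\geq e^{-3L}N^2\geq N^{2-\eps}
\]
representations. For small $c$ the progression is long enough, because $\alpha^{1/4}\eps^{1/2}L^{-7/2}\ll L^{-3/2}$.
\end{proof}

This completes the proof of the main theorem. For Theorem~\ref{thm:dense} we use Bernstein's inequality \cite[Chapter~2]{BLM} in the following form. If $Z$ is the average of $k$ independent $[0,1]$-valued random variables, each of mean $\mu$, then
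\begin{equation}
\label{eq:bernstein}
\mathbb P\big(|Z-\mu|\geq s\big)\leq2\exp\Big(-\frac{ks^2}{2\mu+2s/3}\Big)
\qquad(s>0).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Put $u=1_A$, $h=u_{-B}$ and $g=u_{-C}$. The function
\[
f=g_{-B}=h_{-C}=\rho/(\beta\gamma N^2)
\]
has mean $\alpha$, so $\|f\|_\infty\geq\alpha$. Let $\ell\ll L$ be the least integer with $2^\ell\geq8\alpha^{-1}\beta^{-1/2}$, and set
\[
\theta=\frac1{48\ell},\qquad
k=\Big\lceil\frac{3}{\theta^2\alpha}\log\frac4{\theta\alpha\gamma}\Big\rceil\ll\alpha^{-1}L^3 .
\]
For a uniformly random $y\in(-B)^k$, let $E_y$ be the set on which $|u_y-h|\geq\theta(h+\alpha)$. By \eqref{eq:bernstein}, a given point lies in $E_y$ with probability at most $2e^{-k\theta^2\alpha/3}\leq\frac12\theta\alpha\gamma$. Thus $|E_y|\leq\theta\alpha|C|$ for at least half of the tuples $y$. For these tuples, averaging the inequality $|u_y-h|\leq\theta(h+\alpha)+1_{E_y}$ over translations by $-C$ gives
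\[
|g_y-f|\leq\theta(f+\alpha)+\theta\alpha\leq3\theta\|f\|_\infty
\]
at every point of $G$.

Let $\lambda=c\alpha L^{-4}\log N$, so that $\lambda\geq L$, and let $K=\lceil e^\lambda\rceil$. Then
\[
k(\ell+\log K)\log(2/\beta)\ll\alpha^{-1}L^4\lambda=c\log N .
\]
For small $c$ we may apply Proposition~\ref{prop:key} with $D=-B$ and $p=\infty$. It gives a progression $P$ of length $K$ such that
\[
\|\tau_tf-f\|_\infty\leq12\ell\theta\|f\|_\infty+\tfrac14\alpha\leq\tfrac12\|f\|_\infty
\qquad(t\in P).
\]
If $f$ attains its maximum at $x$, then $f\geq\frac12\alpha$ on $x+P$, as required.
\end{proof}

\section{Remarks and conclusion}
\label{sec:conclusion}

The exponent $1/2$ in Theorem~\ref{thm:main} arises because $\log K$ enters the pigeonhole argument twice: once in the sample size $k$, and once in the number $m$ of multipliers. It is essential that it does not enter the number $\ell$ of steps. Powers of $2$ do not achieve this. The polynomial $\frac1r\sum_{0\leq i<r}z^{2^i}$ takes the value $1-2/r$ at $z=-1$, so $\ell$ would have to grow with $\log K$. Lemma~\ref{lem:multipliers} removes this loss while increasing the number of multipliers by only a constant factor.

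The method produces progressions only. It does not recover the Bohr sets found in \cite{henriot,SS}, and when all three sets are sparse it does not reach the lengths given by the Kelley--Meka method. Neither is needed for Theorem~\ref{thm:henriot}.

\end{document}
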